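# The Etzion–Raviv equidistant codes by counting pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Etzion and Raviv used the Plücker embedding to construct $(q^n-1)/(q-1)$ subspaces of dimension $n-1$ in $\mathbb F_q^{\binom n2}$ that meet pairwise in dimension one and do not form a sunflower. We prove their theorem in one paragraph, by counting the pairs in $\{1,\dots,n\}$ that contain one, two or three given elements. A second short proof, independent of the first, gives the same conclusion in ambient dimension $2n$. This answers a problem of Etzion and Raviv for codewords of every dimension at least five.

## 1. The theorem and its known proofs

A family of $k$-dimensional subspaces is a *1-intersecting code* if any two distinct members meet in dimension exactly one. It is a *sunflower* if all these intersections coincide. Throughout, $q$ is a prime power.

**Theorem 1** (Etzion and Raviv [4, §3.1]). *For every $n\ge3$ there is a 1-intersecting code, not a sunflower, consisting of $\frac{q^n-1}{q-1}$ subspaces of dimension $n-1$ in $\mathbb F_q^{\binom n2}$.*

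The same code then exists in every larger ambient space.

**Previous proofs.** In [4], a codeword is the union of the Plücker images of all 2-subspaces through a given 1-subspace. A calculation with minors shows that this union is a subspace. A count of its vectors gives its dimension. The intersections are then obtained from a Steiner system and the injectivity of the Plücker embedding. The authors note that the subspace property also follows from the longer theory of Grassmann varieties in [5]. Their sequel [8] describes the codewords as spans, and quotes the theorem from [4].

The shortest earlier argument I know is the standard translation of this construction into exterior algebra, which I regard as folklore. One takes the subspaces $v\wedge V$ of $\bigwedge^2V$ and uses the fact that a wedge product of vectors vanishes exactly when they are dependent.

- In degree two, this fact gives the kernel of $x\mapsto v\wedge x$, and hence the dimension.
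- In degree three, it gives the intersections. For independent $v,w$, the equation $v\wedge x=w\wedge y$ implies $w\wedge v\wedge x=0$, so $x\in\langle v,w\rangle$.
- A further application in degree three excludes a sunflower.

**What is new.** These proofs describe a codeword by the vectors that generate it, and must then determine which generated vectors coincide. In Section 2 we define each codeword by linear equations instead. The subspace property becomes automatic. The dimension, the intersections and the non-sunflower property all come from one count. The proof uses no Plücker map, exterior product, determinant, design or auxiliary lemma.

The contribution there is the proof only. The code is exactly that of [4], as Section 3 shows, and the subspaces are classical. For $n=4$ they form one family of planes of the Klein quadric [1]. For larger $n$ they are the large cliques through zero in the alternating forms graph (see [7]).

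In Section 4 we give a second proof, which replaces $\binom n2$ by $\min\{\binom n2,2n\}$. To my knowledge this strengthening has not been stated before. Related ideas are credited there.

## 2. The proof

A bilinear form $B$ is *alternating* if $B(x,x)=0$ for all $x$. Equivalently, its matrix in any basis $e_1,\dots,e_n$ is skew-symmetric with zero diagonal. Such a matrix is freely determined by its entries above the diagonal. So for **every** basis, the values $B(e_i,e_j)$ with $i<j$ are coordinates on the space of alternating forms, one coordinate for each pair $\{i,j\}$. This holds in every characteristic.

**Proof of Theorem 1.** Let $A$ be the $\binom n2$-dimensional space of alternating forms on $\mathbb F_q^n$. For each of the $\frac{q^n-1}{q-1}$ hyperplanes $H$ of $\mathbb F_q^n$, take the subspace
$$
U_H=\{B\in A:\ B(x,y)=0\text{ for all }x,y\in H\}.
$$
Given distinct hyperplanes $H_1,H_2$, choose a basis in which their equations are $x_1=0$ and $x_2=0$, and let $H_3$ be the hyperplane $x_3=0$. Since $H_r$ is spanned by the $e_i$ with $i\ne r$, the space $U_{H_r}$ is the coordinate subspace of $A$ supported on the pairs that contain $r$. There are $n-1$ pairs containing $1$, one pair containing $1$ and $2$, and no pair containing $1$, $2$ and $3$. Therefore
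$$
\dim U_{H_1}=n-1,\qquad
\dim(U_{H_1}\cap U_{H_2})=1,\qquad
U_{H_1}\cap U_{H_2}\cap U_{H_3}=0 .
$$
As $n-1>1$, distinct hyperplanes give distinct subspaces. These form the required code. $\square$

In other words, the theorem is the linear version of the fact that two stars in a complete graph share exactly one edge.

## 3. This is the Plücker code

The proof above is complete. This section only checks that it recovers the specific code of [4], and not just its parameters.

For linear functionals $f\neq 0$ and $g$ on $\mathbb F_q^n$, put
$$
B_{f,g}(x,y)=f(x)g(y)-f(y)g(x).
$$
This form lies in $U_{\ker f}$ and depends linearly on $g$. In a basis with $f=x_1$, the forms $B_{x_1,x_j}$ for $j\ge2$ are the unit coordinate vectors at the pairs $\{1,j\}$, so they span $U_{\ker f}$. Hence
$$
U_{\ker f}=\{B_{f,g}: g\text{ a linear functional}\}.
$$
Now write $f$ and $g$ as row vectors in the standard basis. The coordinates of $B_{f,g}$ are the minors $f_ig_j-f_jg_i$. They vanish when $g\in\langle f\rangle$, and otherwise they are the Plücker coordinates of $\langle f,g\rangle$.

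Thus $U_{\ker f}$ is the set called $P_{\langle f\rangle}$ in [4]. Lemmas 2 and 3 of that paper, which say that this set has $q^{n-1}$ elements and is an $(n-1)$-dimensional subspace, are consequences of Section 2.

## 4. A second proof, in a smaller space

Problem 7 of [4, §6] asks for 1-intersecting codes of $\frac{q^{k+1}-1}{q-1}$ subspaces of dimension $k>3$ in an ambient space of dimension less than $\binom{k+1}2$. We obtain such codes from the fact that a polynomial of degree $d$ has at most $d$ roots.

**Theorem 2.** *For every $n\ge3$ there is a 1-intersecting code, not a sunflower, consisting of $\frac{q^n-1}{q-1}$ subspaces of dimension $n-1$ in $\mathbb F_q^{N}$, where $N=\min\{\binom n2,2n\}$.*

**Proof.** Let $F=\mathbb F_{q^n}$. Spans, linearity and dimensions are over $\mathbb F_q$. For $a,x\in F$, consider the Moore determinant [6], a polynomial in the indeterminate $T$:
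$$
D_{a,x}(T)=
\det\begin{pmatrix}
a&x&T\\
a^q&x^q&T^q\\
a^{q^2}&x^{q^2}&T^{q^2}
\end{pmatrix}
=uT^{q^2}-vT^q+u^qT,
$$
where $u=ax^q-a^qx$ and $v=ax^{q^2}-a^{q^2}x$.

The polynomials $uT^{q^2}-vT^q+u^qT$ with $u,v\in F$ form a space of dimension $2n$. Also, $D_{a,x}$ is bilinear and alternating in $(a,x)$. It therefore lies in the span of the $\binom n2$ polynomials $D_{e_i,e_j}$ with $i<j$, for a basis $e_1,\dots,e_n$ of $F$. So the polynomials $D_{a,x}$ together span a space of dimension at most $N$.

Let $a\ne0$. If $x\in\langle a\rangle$, then $D_{a,x}=0$. Otherwise $x/a\notin\mathbb F_q$, so
$$
u=a^{q+1}\big((x/a)^q-x/a\big)\ne0,
$$
and $D_{a,x}$ has degree $q^2$. It vanishes at all $q^2$ elements of $\langle a,x\rangle$, because there the columns are dependent. Consequently,
$$
\text{if }x\notin\langle a\rangle,\text{ then }D_{a,x}\neq0\text{ and its set of roots is exactly }\langle a,x\rangle. \tag{$*$}
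$$

To each of the $\frac{q^n-1}{q-1}$ one-dimensional subspaces $\langle a\rangle$ of $F$, assign
$$
W_a=\{D_{a,x}:x\in F\}.
$$
This space depends only on $\langle a\rangle$. It is the image of a linear map with kernel $\langle a\rangle$, so it has dimension $n-1$. All its members vanish at $a$.

Let $a,b$ be independent. Then $W_a\cap W_b$ contains $D_{a,b}=-D_{b,a}\ne0$. Conversely, a nonzero $D_{a,x}$ that lies in $W_b$ vanishes at $b$. By $(*)$ we have $b=\lambda a+\mu x$ with $\lambda,\mu\in\mathbb F_q$, and $\mu\neq0$ by independence. Then $D_{a,x}=\mu^{-1}D_{a,b}$. Thus
$$
W_a\cap W_b=\langle D_{a,b}\rangle,
$$
and in particular $W_a\ne W_b$.

Finally, since $n\ge3$, there is some $c\in F\setminus\langle a,b\rangle$. By $(*)$, $D_{a,b}(c)\ne0$, so $D_{a,b}\notin W_c$. The code is not a sunflower. $\square$

Put $k=n-1$. Since $2k+2<\binom{k+1}2$ exactly when $k\ge5$, Theorem 2 answers Problem 7 with non-sunflower codes for all $q$ and all $k\ge5$. It gives no improvement for $k=4$.

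**The ambient dimension is within two of the best possible.** For $k\ge3$, no code of this size fits in dimension $2k-1$, by a known argument (see [4, §2.5] and [2]). In that dimension any two codewords span the whole space. Their annihilators are therefore $(k-1)$-dimensional subspaces that meet pairwise in zero. Counting nonzero vectors bounds the number of codewords by
$$
\left\lfloor\frac{q^{2k-1}-1}{q^{k-1}-1}\right\rfloor=q^k+q<\frac{q^{k+1}-1}{q-1}.
$$
So the least possible ambient dimension is $2k$, $2k+1$ or $2k+2$.

**Related ideas.** Describing a subspace by the polynomial that vanishes on it is classical [6]. The expressions $ax^{q^i}-a^{q^i}x$ underlie the spaces of alternating forms of Delsarte and Goethals [3]. For odd $n\ge7$, one could also reach dimension $2n$ by projecting the Plücker code from one of their spaces. Taniguchi used a field automorphism in a similar way to place a different family, the Veronesean dual hyperoval, in dimension $2n$ (see [9]). The proof above uses none of these results.
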